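\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Gonality of ACM space curves]{The gonality of arithmetically Cohen--Macaulay space curves, and multisecant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the gonality of a smooth arithmetically Cohen--Macaulay curve $C\subset\pp^3$ of degree $d$ is $d-\ell$, where $\ell$ is the largest order of a multisecant line. This answers a question of Peskine for every such curve, in every characteristic. The proof rests on a lower bound, valid for all smooth space curves, for the degree of a complete pencil which is not a projection from a line. We also describe the pencils of minimal degree, and compute the Clifford index over $\mathbb C$. Finally, in characteristic $0$, we show that in any liaison class the formula $d-\ell$ holds for all smooth curves of large degree which do not lie on a quartic surface.
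\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide when the gonality of a space curve, i.e.\ the least degree of a morphism onto $\pp^1$, can be read from its position with respect to lines. Let $C\subset\pp^3$ be a smooth non-degenerate curve of degree $d$, and let $\ell$ be the largest length of the intersection of $C$ with a line. Projecting from such a line gives $\gon(C)\le d-\ell$. When equality holds, one says that the gonality is \emph{computed by multisecants}.

The model is Max Noether's theorem that a smooth plane curve of degree $d\geq 2$ has gonality $d-1$. In $\pp^3$ some hypothesis is needed: for instance, a general rational curve of large degree has $\ell=4$ and gonality $1$. Peskine asked whether it is enough for $C$ to be arithmetically Cohen--Macaulay (ACM), or equivalently projectively normal. The question is recorded in \cite[Question 2.11]{H02} and \cite[Question 1.2]{HS}; see also \cite{EF}.
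\begin{quotation}
\emph{Is the gonality of every smooth ACM curve in $\pp^3$ computed by multisecants?}
\end{quotation}

Basili \cite{Bas} proved that this is so for complete intersections (see \cite{HLU} for complete intersections in $\pp^n$). The answer is also positive on a smooth quadric \cite{Mar,Bal}, for ACM curves which are general in their linear system on a smooth cubic \cite{H02}, and for certain curves on smooth quartics \cite{Far}. Ellia and Franco \cite{EF} obtained the same formula for zero loci of sections of high twists of a rank two bundle. The strongest result on the question is due to Hartshorne and Schlesinger \cite{HS}. They proved the formula over $\mathbb C$ for an ACM curve which is \emph{general} in its Hilbert scheme, apart from eight values of the degree and genus which they left undecided. Their proof applies Bogomolov's theorem on a smooth surface containing $C$, and uses generality to control the Picard group of that surface. They point out that a special ACM curve might carry a pencil of low degree unrelated to the embedding.

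We use no auxiliary surface. Given a rational function $f$ on $C$, we restrict it to the generic plane section $\Gamma$, and compare the coordinate ring $R$ of $\Gamma$ with the module $R+fR$. When $C$ is ACM, the length of the quotient is a lower bound for the degree of $f$. On the other hand, the irreducibility of $\Gamma$ restricts the Hilbert function of $R+fR$ enough to make this length large, unless $f$ is a ratio of linear forms. Comparing a divisor with a general plane section is part of Castelnuovo's method, and was applied to linear series on space curves by Ciliberto and Lazarsfeld \cite{CL} and by Chiantini and Ciliberto \cite{CC}. The restriction on the Hilbert function is a version, for a module with two generators, of the connectedness theorem of Gruson and Peskine \cite{GP1}.

Our main result is Theorem \ref{main}, which says that \emph{every smooth non-degenerate ACM curve in $\pp^3$, in any characteristic, has gonality $d-\ell$}. It follows from Theorem \ref{bound}, which concerns arbitrary smooth curves. Let $s$ be the least degree of a curve containing $\Gamma$, and let $\mu$ be the length of the Rao module of $C$ modulo a general linear form. If $s\ge4$, a complete base point free pencil which is not a projection has degree at least
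\[
d+s-8+\Big(1-\frac4s\Big)\max\{0,\,d+4-s^2\}-\mu .
\]
This bound is attained for $s=4,5$, and the rate of growth in $d$ is optimal for every $s$. Theorems \ref{minimal} and \ref{clifford} extend the results of \cite{HS} on minimal pencils and on the Clifford index to all ACM curves of degree at least $10$. Theorem \ref{liaison} treats all liaison classes.

The paper is organized as follows. Section \ref{background} fixes the notation and recalls the existence of multisecants. In Section \ref{generalities} we attach the module $R+fR$ to a pencil and describe its Hilbert function. Section \ref{estimate} derives the lower bound. Section \ref{acm} contains the applications to ACM curves. In Section \ref{further} we turn to curves which are not ACM, and give examples showing the limits of the results.

\section{Notation and background}\label{background}

The ground field $k$ is algebraically closed, of any characteristic unless otherwise stated. Throughout, $C\subset\pp^3$ is a smooth, connected, non-degenerate curve of degree $d$ and genus $g$. We set $\binom ij=0$ when $i<j$.

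\begin{definition}
A \emph{pencil} on $C$ is a base point free line bundle $A$ with $h^0(A)=2$. We choose a basis $a_0,a_1$ of $H^0(A)$ and put $f=a_0/a_1$. The pencil is a \emph{projection} if $f$ is a ratio of two linear forms, and it is \emph{minimal} if $\deg A=\gon(C)$.
\end{definition}

Every morphism $C\to\pp^1$ of degree $\gon(C)$ is given by a pencil in this sense. A projection has degree at least $d-\ell$.

Let $K$ be the function field of the dual space $(\pp^3)^*$. Put $P=K[x_0,\dots,x_3]$, and let $\xi\in P_1$ be the equation of the generic plane. The \emph{generic plane section} of $C$ is the scheme
\[
\Gamma=C_K\cap\{\xi=0\}\subset\pp^2_K .
\]
The variety of pairs (point of $C$, plane through it) is a $\pp^2$-bundle over $C$, and $\Gamma$ is its generic fiber over $(\pp^3)^*$. Hence $\Gamma$ is the spectrum of a field $F$, which contains $k(C)$ and has degree $d$ over $K$.

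Write $S=P/(\xi)$. The ideal $I_\Gamma\subset S$ is prime, and we put $R=S/I_\Gamma$. Dividing forms of degree $n$ by $x_0^n$, we view the graded pieces of $R$ as an increasing chain of $K$-subspaces
\[
K=R_0\subset R_1\subset R_2\subset\cdots\subset F,
\]
with $R_n=F$ for $n\gg0$. The \emph{$h$-vector} of $\Gamma$ is $h(n)=\dim R_n-\dim R_{n-1}$. Let $s$ be the initial degree of $I_\Gamma$. A form of degree $s$ in $I_\Gamma$ is irreducible, so reduction modulo a general linear form gives
\begin{equation}\label{hbound}
h(n)\le\min\{n+1,s\}\qquad(n\ge0).
\end{equation}
We also have $d\ge\dim R_{s-1}=\binom{s+1}2$.

Let $M=\bigoplus_n H^1(\mathcal I_{C_K}(n))$ be the Rao module, and put $\mu=\dim_K M/\xi M$. The curve is ACM if and only if $M=0$, that is, $\mu=0$. In this case $s$ is the least degree of a surface containing $C$, and
\begin{equation}\label{genus}
g=\sum_{i\ge1}(d-\dim R_i),\qquad h^1(\OO_C(n))=\sum_{i\ge n+2}(i-n-1)h(i).
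\end{equation}
Thus, if $e$ is the largest integer with $h^1(\OO_C(e))\ne0$, the last non-zero value of $h$ is $h(e+2)=h^1(\OO_C(e))$.

\begin{proposition}\label{secants}
\begin{itemize}
\item[(a)] If $d\ge5$, then $\ell\ge3$.
\item[(b)] If $d\ge10$, and either $\operatorname{char}k=0$ or $C$ is ACM, then $\ell\ge4$.
\end{itemize}
\end{proposition}

\begin{proof}
For $d\geq5$, Castelnuovo's bound gives $g\le(d-2)^2/4<\binom{d-2}2$. So the projection from a point of $C$ cannot embed $C$ as a plane curve of degree $d-1$. This proves (a).

In characteristic $0$, part (b) is \cite[Proposition 4.1]{HS}, a consequence of Cayley's formula. If $C$ is ACM in positive characteristic, lift its Hilbert--Burch matrix to the ring of Witt vectors of $k$. The maximal minors define a flat family, whose geometric generic fiber is a smooth ACM curve of degree $d$ in characteristic $0$. A $4$-secant line of that curve specializes to a line meeting $C$ in length at least $4$.
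\end{proof}

\section{Generalities on pencils and plane sections}\label{generalities}

Fix a pencil $A$, and regard $f=a_0/a_1$ as an element of $F$. Let $D\subset C$ be the divisor of $a_1$.

\begin{definition}
For $n\geq 0$ put $W_n=R_n+fR_n\subset F$, and let $W=\bigoplus_n W_n$, a graded $S$-module generated by $1$ and $f$. We set
\[
w(n)=\dim W_n-\dim W_{n-1},\qquad c(n)=\dim W_n/R_n,\qquad \Lambda=\sum_{n\ge0}c(n),
\]
where all terms of negative index are zero.
\end{definition}

By definition,
\begin{equation}\label{diff}
\sum_n w(n)=d,\qquad c(n)-w(n)=c(n-1)-h(n).
\end{equation}
A form which is not in $I_\Gamma$ acts injectively on $W$, because $F$ is a field.

\begin{proposition}\label{basic}
\begin{itemize}
\item[(a)] If $n\ge0$ and $w(n+1)>0$, then $c(n)\ge1$.
\item[(b)] If $A$ is not a projection, then $\dim W_1=6$.
\item[(c)] We have $\deg A\ge\Lambda-\mu$. If $C$ is ACM and $\deg A=\Lambda$, then $c$ is the $h$-vector of $D\subset\pp^3$.
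\end{itemize}
\end{proposition}

\begin{proof}
(a) The pairs of distinct points of $C$ with the same image under $f$ form a family of dimension at most $1$. The planes containing such a pair therefore form a family of dimension at most $2$. So $f$ takes $d$ distinct values on the geometric points of $\Gamma$, and $F=K(f)$. If $c(n)=0$, then $R_n$ is a non-zero subspace of $F$ stable under $f$. Hence $R_n=F$ and $w(n+1)=0$.

(b) Suppose that $\dim W_1<6$. Then there are $G_0,G_1\in P_1$, not both multiples of $\xi$, such that the section $G_0a_1+G_1a_0$ of $A(1)$ vanishes on $\Gamma$. This section is $\xi$ times a section of $A$ on $C_K$. Since $h^0(A)=2$, there are $\lambda_0,\lambda_1\in K$ with
\[
(G_0-\lambda_0\xi)\,a_1+(G_1-\lambda_1\xi)\,a_0=0 .
\]
Thus the multiplication map $H^0(\OO_{\pp^3}(1))\otimes H^0(A)\to H^0(A(1))$ has a non-zero kernel over $K$, and hence over $k$. As $C$ is non-degenerate, an element of the kernel expresses $f$ as a ratio of linear forms.

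(c) Let $\widehat R_n\subset F$ be the image of $H^0(\OO_{C_K}(n))$ under restriction to $\Gamma$. The kernel of this restriction is $\xi H^0(\OO_{C_K}(n-1))$, so $\widehat R_n/R_n\cong(M/\xi M)_n$.

Let $I_D\subset P$ be the saturated ideal of $D_K$, and let $V_n\subset R_n$ be the image of $[I_D]_n$. If a form $G$ of degree $n$ vanishes on $D$, then $fG$ is a regular section of $\OO_{C_K}(n)$. Hence $fV_n\subset\widehat R_n$, and
\[
c(n)\le\dim R_n/V_n+\dim\widehat R_n/R_n\le\dim[P/(I_D,\xi)]_n+\dim(M/\xi M)_n .
\]
The generic plane misses $D$, so the numbers $\dim[P/(I_D,\xi)]_n$ form the $h$-vector of $D$, whose sum is $\deg A$. Both assertions follow by summing over $n$.
\end{proof}

The next result is the point where the irreducibility of $\Gamma$ is really used. Part (c) is modeled on the connectedness of the numerical character \cite{GP1}; compare also Davis's theorem \cite{Dav}.

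\begin{proposition}\label{shape}
Assume that $A$ is not a projection. There are integers $2\le m\le m'$, with $m+m'\ge s$, such that:
\begin{itemize}
\item[(a)] $w(n)=n+1+\min\{n+1,m\}$ for $0\le n\le m'-1$;
\item[(b)] $w(n+1)\le w(n)$ for $n\ge m'-1$;
\item[(c)] if $n\ge m'-1$ and $w(n+1)=w(n)>0$, then $w(n)\ge s$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N$ be the kernel of the map $S^2\to W$, $(G_0,G_1)\mapsto G_0+fG_1$. It has rank $2$, since it contains $I_\Gamma S^2$. Let $m$ be its initial degree, and let $m'$ be the least degree in which $N$ contains two elements independent over $S$. By Proposition \ref{basic}(b), $m\ge2$.

Choose $0\ne\nu\in N_m$. If $m<m'$, the two entries of $\nu$ are coprime. Indeed, a common factor outside $I_\Gamma$ could be canceled, against the minimality of $m$, and a common factor in $I_\Gamma$ would give $m'\le m$. It follows that $N_n=S_{n-m}\,\nu$ for $n<m'$, which proves (a).

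Choose $\nu'\in N_{m'}$ independent of $\nu$. The determinant $J=\det(\nu,\nu')$ is a non-zero element of $I_\Gamma$, so $m+m'\ge s$. Since $K$ is infinite, we can write $S=K[x,y,z]$ in such a way that $J$ does not vanish at the point $O=\{x=z=0\}$. In particular $O\notin\Gamma$. The values at $O$ of the elements of $N_n$ span a space of dimension $0$ for $n<m$, of dimension $1$ for $m\le n<m'$, and of dimension $2$ for $n\ge m'$. This determines the Hilbert function of $W/(x,z)W$. So, as a module over $S'=K[x,z]$, $W$ is minimally generated by elements of degrees $0,\dots,m-1$ and $0,\dots,m'-1$.

One of $x,z$ is a non-zero divisor on $W$, and the Hilbert function of $W$ is bounded. Thus $W$ has a minimal resolution over $S'$ of the form
\[
0\to\bigoplus_{j=1}^{m+m'}S'(-p_j)\to\bigoplus_{i=0}^{m-1}S'(-i)\oplus\bigoplus_{i=0}^{m'-1}S'(-i)\to W\to0 .
\]
It gives $w(n)=\#\{j: p_j>n\}$ for $n\ge m'-1$, which proves (b).

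Finally, assume that $n\ge m'-1$ and $w(n+1)=w(n)=t>0$. Then no $p_j$ equals $n+1$, and we may assume that $p_j\ge n+2$ exactly for $j\le t$. Consider the graded $S$-module $\Omega=\Ext^1_{S'}(W,S')$. Dualizing the resolution, we see that it is minimally generated over $S'$ by elements $e_j$ of degree $-p_j$. For $j\le t$ the element $ye_j$ has degree at most $-n-1$, while the generators $e_i$ with $i>t$ have degree at least $-n$. Hence
\[
ye_j=\sum_{i=1}^t Q_{ij}e_i\quad(1\le j\le t),\qquad Q_{ij}\in S'_{p_i-p_j+1}.
\]
The determinant $\Delta=\det(y\,\mathrm{Id}-Q)$ is a form of degree $t$, monic in $y$, and $\Delta e_1=0$.

Suppose that $\Delta\notin I_\Gamma$. Then $\Delta$ is injective on $W$, and $W/\Delta W$ has finite length. So $\Ext^1_{S'}(W/\Delta W,S')=0$, and $\Delta$ is injective on $\Omega$. This contradicts $e_1\ne0$. Therefore $\Delta\in I_\Gamma$, and $t\ge s$.
\end{proof}

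\begin{remark}\label{tau}
In the situation of Proposition \ref{shape}, let $\tau$ be the largest integer with $w(\tau)\ge s$. Since $w(m'-1)=m+m'$, we have $\tau\ge m'-1\ge1$, and $w(n)\ge s$ for $m'-1\le n\le\tau$. The sequence $w(\tau+1),w(\tau+2),\dots$ starts below $s$, and it decreases strictly until it reaches $0$.
\end{remark}

\section{Pencils which are not projections}\label{estimate}

We now turn the information on $w$ into a bound for $\Lambda$. Define
\[
\beta(d,s)=\begin{cases}
d-3&\text{if } s\le3,\\[2pt]
d+s-8+\big(1-\frac4s\big)\max\{0,\,d+4-s^2\}&\text{if } s\ge4 .
\end{cases}
\]
Notice that $\beta(d,4)=d-4$, while $\beta(d,s)\ge d-3$ for $s\ne4$.

\begin{theorem}\label{bound}
Let $A$ be a pencil on $C$ which is not a projection. Then $\Lambda\ge\beta(d,s)$, and consequently
\[
\deg A\ge\beta(d,s)-\mu .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{basic}(c), it is enough to bound $\Lambda$. Let $\tau$ be as in Remark \ref{tau}. Write $\Lambda-d=\sum_n(c(n)-w(n))$, and apply \eqref{diff} to the terms with $n\le\tau+1$. We get
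\begin{equation}\label{split}
\Lambda-d=\sum_{n=0}^{\tau}c(n)-\sum_{n=0}^{\tau+1}h(n)+T,\qquad T=\sum_{n\ge\tau+2}\big(c(n)-w(n)\big).
\end{equation}

\medskip
\noindent\emph{Case 1: $s\le3$.} We have $c(0)=1$ and $c(1)=3$. For $2\le n\le\tau$ we have $w(n)\ge s\ge h(n)$. Hence $c(n)\ge3\ge h(n+1)$ for $1\le n\le\tau$, and the first two sums in \eqref{split} contribute at least $c(0)-h(0)-h(1)=-2$. Moreover $w(\tau+2)\le1$ and $w(n)=0$ for $n>\tau+2$, so $T\ge-1$. Thus $\Lambda\ge d-3$.

\medskip
\noindent\emph{Case 2: $s\ge4$.} Put
\[
q=\max\{2,\,s-1-\tau\},\qquad b=s-q,\qquad u=\tau+1-b .
\]
Since $m\ge s-m'\ge s-1-\tau$, we have $q\le m$. If $q=2$, then $b\ge2$ and $u\ge0$. If $q>2$, then $u=0$ and $b=\tau+1\ge m'\ge q$. In both cases $2\le q\le b$.

We compare $h,w,c$ with the sequences
\begin{gather*}
\bar h(n)=\min\{n+1,s\},\qquad \bar w(n)=\min\big\{s,\;n+1+\min\{n+1,q\}\big\},\\
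\bar c(n)=\sum_{i=0}^n\big(\bar w(i)-\bar h(i)\big).
\end{gather*}
By \eqref{hbound}, $h\le\bar h$. By Proposition \ref{shape}(a) and Remark \ref{tau}, $w(n)\ge\bar w(n)$ for $0\le n\le\tau$. So the integer $\eta=\sum_{n=0}^\tau(w(n)-\bar w(n))$ is non-negative, and
\begin{equation}\label{cbar}
c(n)\ge\bar c(n)\quad(0\le n\le\tau),\qquad c(\tau)\ge\bar c(\tau)+\eta .
\end{equation}
For $n\le b-1$ we have $\bar c(n)=\binom{n+2}2-\binom{n+2-q}2$. If $q=2$ and $n\ge b$, we have $\bar c(n)=2s-4$. These formulas give
\begin{align*}
\alpha&:=\sum_{n=0}^{\tau}\bar c(n)-\sum_{n=0}^{\tau+1}\bar h(n)=\binom{b+2}3-\binom{b-q+2}3-\binom{b+2}2+(s-4)u,\\
\gamma&:=\bar c(\tau)-\bar h(\tau+1)-\bar h(\tau+2)=qb-\binom q2-2b-3 .
\end{align*}
(For $q=2$ we have $\gamma=-4$, whatever the value of $u$.) Put
\[
\delta:=\gamma+2-\binom{s-4}2=-2-\binom{b-2}2-(q-2)(q-3).
\]

\medskip
\noindent\emph{Claim:} $T\ge\delta$.
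\medskip

If $w(\tau+2)=0$, then $T\ge0>\delta$. Otherwise put $v=w(\tau+3)$. By Remark \ref{tau}, $0\le v\le s-3$ and $w(\tau+1)\ge v+2$. Applying \eqref{diff} twice, we find that the first term of $T$ is
\begin{equation}\label{first}
c(\tau+2)-w(\tau+2)=c(\tau)+w(\tau+1)-h(\tau+1)-h(\tau+2)\ge\gamma+v+2 .
\end{equation}
If $v=0$, the other terms are non-negative, so $T\ge\gamma+2\ge\delta$. Assume that $v\ge1$. The non-zero values $w(n)$ with $n\ge\tau+3$ are distinct integers between $1$ and $v$. By Proposition \ref{basic}(a), $c(n)\ge1$ for each of these indices $n$, except possibly the last. So the other terms of $T$ add up to at least $-\binom v2-1$, and
\[
T\ge\gamma+v+1-\binom v2=\gamma+2-\binom{v-1}2\ge\delta .
\]
This proves the claim.

By \eqref{split}, \eqref{cbar} and the claim, $\Lambda-d\ge\alpha+\delta+\eta$. Expanding the binomial coefficients, with $s=b+q$, gives
\[
\alpha+\delta=s-8+(s-4)u+\frac{(q-2)\big(3b(b-q)+(q-3)(q-4)\big)}6 .
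\]
The last term is non-negative, as $q$ is an integer with $2\le q\le b$. Hence
\begin{equation}\label{almost}
\Lambda-d\ge s-8+(s-4)u+\eta\ge s-8+\Big(1-\frac4s\Big)(su+\eta).
\end{equation}
It remains to bound $su+\eta$. We have $\sum_{n=0}^\tau\bar w(n)=\binom{s+1}2-q^2+su$, and $\sum_{n>\tau}w(n)\le\binom s2$ by Remark \ref{tau}. Therefore
\[
d=\sum_n w(n)\le s^2-q^2+su+\eta\le s^2-4+su+\eta .
\]
So $su+\eta\ge\max\{0,d+4-s^2\}$, and \eqref{almost} gives $\Lambda\ge\beta(d,s)$.
\end{proof}

We will need the case of equality for $s=4$.

\begin{lemma}\label{equality}
In Theorem \ref{bound}, assume that $s=4$ and $\Lambda=d-4$. Then the $h$-vector of $\Gamma$ is $(1,2,3,4,\dots,4,2)$, with last entry in degree $\tau+3$. Moreover $c(\tau+2)=1$, and $c(n)=0$ for $n\ge\tau+3$.
\end{lemma}

\begin{proof}
Here $q=b=2$, $\gamma=-4$ and $\alpha=\delta=-2$. So $T=\delta$, and equality holds in the estimates which led to $\Lambda-d\geq\alpha+\delta+\eta$. In particular $w(\tau+2)>0$, equality holds in \eqref{first}, and $h(n)=\bar h(n)$ for $n\le\tau+2$.

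It follows that $w(\tau+1)=v+2$ and $w(\tau+2)=v+1$, and \eqref{first} gives $c(\tau+2)=2v-1$. Since $v\le s-3=1$, we must have $v=1$ and $c(\tau+2)=1$. Now $T=-2$ forces $c(n)=0$ for $n\ge\tau+3$. Finally, \eqref{diff} gives $h(\tau+3)=2$, and $h(n)=0$ for $n>\tau+3$.
\end{proof}

\section{On ACM curves}\label{acm}

We can now answer Peskine's question.

\begin{theorem}\label{main}
Let $C\subset\pp^3$ be a smooth non-degenerate ACM curve of degree $d$, over an algebraically closed field of any characteristic. Then $\gon(C)=d-\ell$.
\end{theorem}

\begin{proof}
Let $A$ be a minimal pencil. We have to show that $\deg A\ge d-\ell$, and this is clear if $A$ is a projection. Otherwise $d\ge\dim W_1=6$, and Theorem \ref{bound} applies with $\mu=0$. If $s\le3$, then $\deg A\ge d-3$, and $\ell\ge3$ by Proposition \ref{secants}(a). If $s\ge4$, then $\deg A\ge d-4$. In this case $d\ge\binom{s+1}2\ge10$, so $\ell\ge4$ by Proposition \ref{secants}(b).
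\end{proof}

Hartshorne and Schlesinger \cite{HS} found ACM curves on quartic surfaces which carry a minimal pencil that is not a projection (see Example \ref{sharp}). For $d\geq 10$ their $h$-vectors are the only ones for which this can happen.

\begin{theorem}\label{minimal}
Let $C$ be ACM with $d\ge10$, and let $A$ be a minimal pencil which is not a projection. Then $\ell=4$, the $h$-vector is $(1,2,3,4,\dots,4,2)$, and $A\cong\omega_C(-e)$. In particular, $C$ has at most one minimal pencil which is not a projection.
\end{theorem}

\begin{proof}
By Propositions \ref{secants} and \ref{basic} and Theorem \ref{bound},
\[
d-4\ge d-\ell\ge\deg A\ge\Lambda\ge\beta(d,s).
\]
Hence $s=4$, $\ell=4$ and $\deg A=\Lambda=d-4$. Lemma \ref{equality} gives the $h$-vector, and $e=\tau+1$. Thus $d=4e+4$, and \eqref{genus} gives $g-1=2e(e+2)$. So the line bundle $B=\omega_C(-e)$ has degree $4e=d-4$, and $h^0(B)=h(e+2)=2$.

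By Proposition \ref{basic}(c), $c$ is the $h$-vector of $D$, and its last non-zero value is $c(e+1)=1$. Since $C$ is ACM, the map $H^0(\OO_C(e))\to H^0(\OO_D(e))$ therefore has a cokernel of dimension $1$. By Serre duality, $h^0(A\otimes B)=h^0(B)+1=3$. So the multiplication map $H^0(A)\otimes H^0(B)\to H^0(A\otimes B)$ has a non-zero kernel. By the base point free pencil trick this kernel is $H^0(B\otimes A^{-1})$. As $A$ and $B$ have the same degree, they are isomorphic.
\end{proof}

\subsection{The Clifford index}
In this subsection $k=\mathbb C$ and $g\ge4$. The Clifford index $\Cliff(C)$ is the minimum of $\deg L-2(h^0(L)-1)$ over the line bundles $L$ with $h^0(L)\ge2$ and $h^1(L)\ge2$. The \emph{Clifford dimension} $r$ is the least value of $h^0(L)-1$ among the $L$ attaining this minimum. If $r=1$, then $\Cliff(C)=\gon(C)-2$.

Suppose that $r\ge2$, and let $L$ attain the minimum with $h^0(L)=r+1$. Its degree $d'$ is at most $g-1$, since $\omega_C\otimes L^{-1}$ attains the minimum too. We use the following results.
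\begin{itemize}
\item[(i)] We have $\gon(C)=\Cliff(C)+3$, i.e.\ $d'=\gon(C)+2r-3$ \cite{CM}.
\item[(ii)] The bundle $L$ is very ample, and $d'\ge4r-3$ \cite{ELMS}.
\item[(iii)] If $3\le r\le9$, then $g=4r-2$ and $\gon(C)=2r$ \cite{ELMS}.
\end{itemize}
A complete intersection of two cubics has gonality $6$ and Clifford index $3$. We show that it is the only ACM curve with $r\geq2$.

\begin{theorem}\label{clifford}
Let $C\subset\pp^3_{\mathbb C}$ be a smooth non-degenerate ACM curve of genus $g\ge4$, which is not a complete intersection of two cubics. Then $\Cliff(C)=d-\ell-2$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to show that $r=1$. Assume that $r\ge2$.

Suppose first that $d\le9$. The $h$-vector is of decreasing type \cite{GP1}, so $(d,g)$ is one of
\[
(6,4),\ (7,6),\ (8,9),\ (9,12)\quad(s=2),\qquad (7,5),\ (8,7),\ (9,9),\ (9,10)\quad(s=3).
\]
By (ii), $r\le3$. If $r=3$ then $g=10$ by (iii), and if $r=2$ then $C$ is isomorphic to a smooth plane curve, so $g=6$ or $10$. The curve of genus $6$ has degree $7$ and lies on a quadric. Its gonality is thus at most $3$, and it is not a plane quintic. The curve of genus $10$ has $h$-vector $(1,2,3,2,1)$, so it is a complete intersection of two cubics, which we have excluded.

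From now on $d\ge10$. Then $\gon(C)\le d-4$, and \eqref{genus} gives
\[
g\ge(d-3)+(d-6)+(d-10)=3d-19 .
\]
If $3\le r\le9$, then (iii) gives $g=2\gon(C)-2\le2d-10$, a contradiction. So $r=2$ or $r\ge10$.

Let $Z$ be a general effective divisor of degree $r-1$. By the general position theorem, $A=L(-Z)$ is a pencil. Its degree is $\gon(C)+r-2$.

\medskip
\noindent\emph{Claim:} $A$ is not a projection.
\medskip

Put $L'=\OO_C(1)\otimes L^{-1}$. If $L'$ had a section, then $r\le3$, so $r=2$ and $L=\OO_C(1)(-p)$ for a point $p$. By (i) we would get $\gon(C)=d-2$, which is false. So $h^0(L')=0$, and $h^1(L')=g-1-d+d'\ge r-1$. The general divisor $Z$ then imposes independent conditions on $\omega_C\otimes L'^{-1}$. Hence $L'(Z)=\OO_C(1)\otimes A^{-1}$ has no section, and the claim follows.

If $r=2$, the claim produces infinitely many minimal pencils which are not projections, against Theorem \ref{minimal}. So $r\ge10$. Since $\deg A\le d+r-6$, Theorem \ref{bound} gives $s\le r+2$, and hence $2s\le3r-4$.

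We conclude with Castelnuovo's method, sharpened by a count of quadrics as in \cite{ELMS}. Embed $C$ in $\pp^r$ by $L$, and let $H(i)$ be the Hilbert function of a general hyperplane section. Recall from \cite[Chapter 3]{Har} that
\[
g\le\sum_{i\ge1}\big(d'-H(i)\big),\qquad H(i+j)\ge\min\{d',\,H(i)+H(j)-1\}.
\]
By (i) and (ii), $d'<2\gon(C)$. So the embedded curve lies on no quadric of rank at most $4$, because such a quadric would give two pencils whose degrees add up to at most $d'$. The quadratic forms of rank at most $4$ make up a cone of dimension $4r-2$. Hence the quadrics through the curve have codimension at least $4r-2$. The embedding is linearly normal, so $H(2)\ge(4r-2)-(r+1)=3r-3$.

Put $y_i=d'-H(i)$ and $z_i=d-\dim R_i$. From $d'\le d+2r-7$, $H(1)=r$ and $H(2)-1\ge3r-4\ge2s$ we obtain
\begin{gather*}
y_1\le d+r-7,\qquad y_2\le d-r-4,\\
y_3\le\max\{0,d-2r-3\},\qquad y_{i+2}\le\max\{0,y_i-2s\}.
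\end{gather*}
On the other hand, \eqref{hbound} gives
\[
z_1\ge d-3,\qquad z_2\ge d-6,\qquad z_3\ge d-10,\qquad z_{i+2}\ge\max\{0,z_i-2s\}.
\]
By induction $y_i\le z_i$ for all $i\ge2$, and moreover $y_1+y_2\le2d-11<z_1+z_2$. Therefore $g\le\sum y_i<\sum z_i=g$, a contradiction.
\end{proof}

\section{Other liaison classes, and examples}\label{further}

In Theorem \ref{bound} the failure of the ACM property costs only $\mu$, while $\beta(d,s)-d$ grows with $d$ as soon as $s\ge5$. This gives a result for all space curves.

\begin{theorem}\label{liaison}
Assume that $\operatorname{char}k=0$, that $C$ lies on no quartic surface, and that $d\ge(\mu+4)^2$. Then every minimal pencil on $C$ is a projection. In particular $\gon(C)=d-\ell$.
\end{theorem}

\begin{proof}
We first check that $s\ge5$. This is clear if $\mu=0$. Otherwise $d\ge25$, and we use Laudal's lemma in the form of \cite{GP2}: if $d>\sigma^2+1$ and the general plane section of $C$ lies on a curve of degree $\sigma$, then $C$ lies on a surface of degree $\sigma$. Taking $\sigma=4$ gives $s\ge5$.

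By Proposition \ref{secants}, $\gon(C)\le d-4$. So by Theorem \ref{bound} it is enough to show that
\[
s-4+\Big(1-\frac4s\Big)\max\{0,\,d+4-s^2\}>\mu .
\]
This is obvious if $s>\mu+4$. Otherwise put $j=\mu+4-s\ge0$. Then $d+4-s^2>(s+j)^2-s^2\ge2sj$, so the left-hand side is greater than $s-4+2j(s-4)\ge s-4+j=\mu$.
\end{proof}

\begin{remark}
The number $\mu$ is at most the length of the Rao module, which is constant in a liaison class. Thus, in each liaison class, Theorem \ref{liaison} applies to all smooth curves of large degree which do not lie on a quartic. This includes the zero loci of sections of high twists of a fixed rank two bundle, whose gonality was computed in \cite{EF}.
\end{remark}

We end with two examples over $\mathbb C$. In both, $X$ is a smooth surface containing an elliptic quartic curve $E$, and $H$ is the class of a plane section. The first shows that quartic surfaces must be excluded in Theorem \ref{liaison}.

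\begin{example}
Let $X$ be a very general quartic containing $E$, so that $\operatorname{Pic}X$ is generated by $H$ and $E$ \cite{Lop}. Fix $j\ge2$, and let $C$ be a smooth curve in $|tH+jE|$, with $t\ge1$. As $t$ varies, these curves stay in one liaison class. The degree of every curve on $X$ is divisible by $4$, so $X$ contains no line and $\ell\le4$. But $|E|$ cuts on $C$ a linear series of dimension $1$ and degree $4t=d-4j$. Hence $\gon(C)<d-\ell$ for every $t$.
\end{example}

The second example tests the sharpness of Theorem \ref{bound}. For $s=4$ it is the exceptional case of \cite{HS}.

\begin{example}\label{sharp}
Let $X$ have degree $s\ge4$, and put $E'=2H-E$. The two quadrics $Q_0,Q_1$ defining $E$ show that $|E'|$ is base point free of dimension $1$, with $E'^2=0$ and $E'\cdot H=2s-4$. Its members are linked to $E$, so they are ACM.

Let $C$ be a smooth curve in $|tH+E'|$, with $t\ge s$. Then $C$ is ACM of degree $d=ts+2s-4$, and it lies on no surface of degree less than $s$. The line bundle $A=\OO_C(E')$ is a pencil, because $H^1(\OO_X(-t))=0$. It is not a projection, since an identity $Q_0/Q_1=G_0/G_1$ on $C$, with $G_0,G_1$ linear, would put $C$ on a cubic. Finally,
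\[
\deg A=t(2s-4)=\beta(d,s)+(s-4)(s-5).
\]
So Theorem \ref{bound} is sharp for $s=4,5$, and for $s\ge6$ it is sharp up to a term independent of $d$.
\end{example}

\begin{question}
For $s\ge6$, what is the least degree of a pencil which is not a projection, among all smooth ACM curves with given $d$ and $s$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bal} E. Ballico, \emph{On the gonality of curves in $\pp^n$}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 177--186.

\bibitem{Bas} B. Basili, \emph{Indice de Clifford des intersections compl\`etes de l'espace}, Bull. Soc. Math. France \textbf{124} (1996), 61--95.

\bibitem{CC} L. Chiantini and C. Ciliberto, \emph{Towards a Halphen theory of linear series on curves}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2197--2212.

\bibitem{CL} C. Ciliberto and R. Lazarsfeld, \emph{On the uniqueness of certain linear series on some classes of curves}, in: Complete Intersections, Lecture Notes in Math. 1092, Springer, 1984, 198--213.

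\bibitem{CM} M. Coppens and G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991), 193--212.

\bibitem{Dav} E. Davis, \emph{0-dimensional subschemes of $\pp^2$: new application of Castelnuovo's function}, Ann. Univ. Ferrara Sez. VII \textbf{32} (1986), 93--107.

\bibitem{ELMS} D. Eisenbud, H. Lange, G. Martens and F.-O. Schreyer, \emph{The Clifford dimension of a projective curve}, Compositio Math. \textbf{72} (1989), 173--204.

\bibitem{EF} Ph. Ellia and D. Franco, \emph{Gonality, Clifford index and multisecants}, arXiv:math/9812109.

\bibitem{Far} G. Farkas, \emph{Brill--Noether loci and the gonality stratification of $\mathcal M_g$}, J. Reine Angew. Math. \textbf{539} (2001), 185--200.

\bibitem{GP1} L. Gruson and C. Peskine, \emph{Genre des courbes de l'espace projectif}, in: Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978, 31--59.

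\bibitem{GP2} L. Gruson and C. Peskine, \emph{Section plane d'une courbe gauche: postulation}, in: Enumerative Geometry and Classical Algebraic Geometry, Progr. Math. 24, Birkh\"auser, 1982, 33--35.

\bibitem{Har} J. Harris, \emph{Curves in projective space}, with the collaboration of D. Eisenbud, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{H02} R. Hartshorne, \emph{Clifford index of ACM curves in $\pp^3$}, Milan J. Math. \textbf{70} (2002), 209--221.

\bibitem{HS} R. Hartshorne and E. Schlesinger, \emph{Gonality of a general ACM curve in $\pp^3$}, Pacific J. Math. \textbf{251} (2011), 269--313. References are to arXiv:0812.1634.

\bibitem{HLU} J. Hotchkiss, C. C. Lau and B. Ullery, \emph{The gonality of complete intersection curves}, arXiv:1706.08169.

\bibitem{Lop} A. F. Lopez, \emph{Noether--Lefschetz theory and the Picard group of projective surfaces}, Mem. Amer. Math. Soc. \textbf{89} (1991), no.~438.

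\bibitem{Mar} G. Martens, \emph{The gonality of curves on a Hirzebruch surface}, Arch. Math. \textbf{67} (1996), 349--352.

\end{thebibliography}

\end{document}
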